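\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\FT}{\mathrm{FT}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Commability classification of focal groups]{A short proof of the
commability classification of focal groups}
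\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's classification of focal locally compact
groups up to commability. One semidirect decomposition handles the connected,
totally disconnected and mixed types together. The quasi-isometry invariance of
the real parameter of the mixed type is obtained from one packing inequality,
without $L^p$-cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The large-scale geometry of a discrete group is unaffected by finite kernels and
by passing to subgroups of finite index. For locally compact groups (LC-groups),
the corresponding role is played by the \emph{copci} homomorphisms: those that
are continuous, proper, and have cocompact image. They lead to the following
notion, due to Cornulier \cite{Cor}.

\begin{defn}
Two LC-groups are \emph{commable} if they are joined by a finite chain of copci
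homomorphisms, each pointing either way. They are commable \emph{within} a class
if the chain can be chosen in that class.
\end{defn}

The class of interest here is that of amenable non-elementary hyperbolic groups.
By \cite[Theorem A]{CCMT}, it can be defined as follows.

\begin{defn}
An automorphism $\alpha$ of an LC-group $N$ is \emph{compacting} if there is a
compact subset of $N$, called a \emph{vacuum subset}, into which each compact
subset is sent by some positive power of $\alpha$. A \emph{focal group} is a
topological semidirect product $G=N\rtimes\Lambda$, where $N$ is noncompact,
$\Lambda$ is $\Z$ or $\R$, and the positive elements of $\Lambda$ act by
compacting automorphisms. Its \emph{type} is \emph{connected} if $N/N^\circ$ is
compact, \emph{totally disconnected} if $N^\circ$ is compact, and \emph{mixed}
in the remaining case.
\end{defn}

The classification is expressed through the following data, all of which are
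computed below.
\begin{itemize}
\item $\W(G)$ is the largest compact normal subgroup of $G$, and $G^\sharp$ is
the largest closed normal subgroup that is \emph{elliptic}, meaning that each of
its compact subsets lies in a compact subgroup.
\item The image of the modular function of $G/G^\circ$ is generated by an
integer $s_G\ge1$. The least positive integer of which $s_G$ is a power is
denoted by $q_G$.
\item In mixed type, the modular functions of $G/G^\circ$ and $G/G^\sharp$,
viewed on $G$, satisfy $\Delta_{G/G^\circ}=(\Delta_{G/G^\sharp})^{\varpi_G}$ for
some $\varpi_G>0$. One puts $\varpi_G=0$ in connected type and $\varpi_G=\infty$
in totally disconnected type.
\end{itemize}
A focal group $G$ is \emph{focal-universal} if $\W(G)=1$ and $G$ receives a
copci homomorphism from each group commable to it within focal groups.

\begin{thm}[Cornulier]\label{main}
Focal groups that are commable within focal groups have the same type. Let $G,H$
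be focal groups of the same type.
\begin{enumerate}[(1)]
\item\label{m1} In connected type, the commability class of $G$ within focal
groups contains a focal-universal group $\hat G$, unique up to isomorphism. The
group $H$ belongs to this class if and only if there is a copci homomorphism
$H\to\hat G$.
\item\label{m2} In totally disconnected type, $G$ and $H$ are commable within
focal groups if and only if $q_G=q_H$.
\item\label{m3} In mixed type, $G$ and $H$ are commable within focal groups if
and only if $\widehat{G/G^\sharp}\simeq\widehat{H/H^\sharp}$, $q_G=q_H$ and
$\varpi_G=\varpi_H$.
\end{enumerate}
\end{thm}

Allowing arbitrary groups in the chain has only one effect.

\begin{cor}[Cornulier]\label{unres}
Two focal groups are commable if and only if they are commable within focal
groups or are both of totally disconnected type.
\end{cor}

\begin{thm}[Cornulier]\label{qi}
If $G,G'$ are quasi-isometric focal groups, then they have the same type,
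$G/G^\sharp$ is quasi-isometric to $G'/G'^\sharp$, and $\varpi_G=\varpi_{G'}$.
\end{thm}

Our purpose is to give simpler proofs of these three statements. (Two further
results of \cite{Cor}, the closedness of the polycompact radical and the list of
focal groups commable to non-focal ones, are neither used nor reproved.)

In \cite{Cor}, Theorem \ref{main} is proved type by type. The connected type
goes through nilradicals and Zariski closures in an outer automorphism group,
and the reductions rely on results of Wu and Yu on bounded conjugacy classes and
on the structure theorems for compacting automorphisms in \cite{CCMT,CoTe}. We
use none of these, and argue instead from two observations.
\begin{itemize}
\item A compacting element determines a homogeneous space $N/K$, which copci
homomorphisms leave unchanged. All the invariants can be read on it.
\item If $\W(G)=1$, then $G=U\rtimes P$, where $U$ is a simply connected
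nilpotent Lie group, and $P$ acts on $U$ through the product of a one-parameter
group and a compact group. This gives, by one formula, a copci homomorphism from
$G$ to a model group.
\end{itemize}
Apart from basic facts on LC-groups and Lie groups, the proof of Theorem
\ref{main} uses only the four classical results listed at the start of Section
\ref{s_split}.

Several ingredients have antecedents. The limit group $K$ and Lemma
\ref{elts}(3) come from \cite[\S6]{CCMT}, and Lemma \ref{U} is a form of a
theorem of Hazod and Siebert \cite{HS} (see also \cite{CoTe,CCMT}); we include
direct proofs. The action on a tree and the model groups are those of
\cite{CCMT,Cor}. Removing the rotational part of a contraction by Jordan
decomposition is a well-known device, see \cite{Cor,LN}. The deduction of
Corollary \ref{unres} follows \cite{Cor}, except that it needs no case-by-case
study of rank one groups.

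The invariance of $\varpi$ is derived in \cite{Cor} from the computation of
$L^p$-cohomology in \cite{CoTe}. Another approach is through the rigidity of
boundary maps. Dymarz \cite{Dy} showed, using the coarse topology of Farb and
Mosher, that in mixed type these maps are bilipschitz; Le Donne and Xie
\cite{LX}, building on Pankka and Wu \cite{PW}, gave a new proof by comparing
the distance between two parallel fibres with distances inside a fibre. We
borrow this comparison, and combine it with a count of separated sets. Such a
count is used by Deng and Ni \cite[\S2]{DN} for quasi-isometries already known
to preserve horospheres. We need no preliminary rigidity statement: a one-sided
local estimate is enough.

Sections \ref{s_gen}--\ref{s_class} prove Theorem \ref{main}, with no use of
hyperbolicity. Corollary \ref{unres} is proved in Section \ref{s_ext} and
Theorem \ref{qi} in Section \ref{s_qi}.

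\section{Generalities on compacting automorphisms}\label{s_gen}

\emph{Bounded} means relatively compact, and a set $A$ is \emph{invariant} under
$\alpha$ if $\alpha(A)=A$. Let $\alpha$ be a compacting automorphism of $N$. If
$\Omega_0$ is a vacuum subset and $\alpha^m(\Omega_0)\subset\Omega_0$ with
$m\ge1$, then $\Omega=\bigcup_{0\le i<m}\alpha^i(\Omega_0)$ satisfies
$\alpha(\Omega)\subset\Omega$. We always choose vacuum subsets with this
property; they can be taken to contain any given compact set. The automorphisms
induced by $\alpha$ on invariant closed subgroups and on quotients are
compacting. Since a noncompact group has compact subsets of arbitrarily large
measure,
\begin{equation}\label{haar}
\text{if $N$ is noncompact, $\alpha$ multiplies its Haar measure by a factor
$<1$.}
\end{equation}

For a focal group $G=N\rtimes\Lambda$, let $\pi:G\to\Lambda\subset\R$ be the
projection. Call $g\in G$ \emph{compacting} if conjugation by $g$ is compacting
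on $N$.

\begin{lem}\label{elts}
Let $G=N\rtimes\Lambda$ be focal.
\begin{enumerate}[(1)]
\item Every continuous homomorphism $G\to\R$ is a multiple of $\pi$. In
particular $N$ depends only on $G$.
\item If $g=x\lambda$ with $x\in N$ and $\lambda\in\Lambda$ positive, then
$g^n=x_n\lambda^n$ with $(x_n)_{n\ge0}$ bounded.
\item An element $g$ is compacting if and only if $\pi(g)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every element of $N$ is conjugate into a fixed compact set, so the
homomorphism is bounded on $N$, hence zero on $N$.

(2) Let $\alpha$ be conjugation by $\lambda$ and let $\Omega$ be a vacuum subset
containing $1$ and $x$. Then $x_n=x\alpha(x)\cdots\alpha^{n-1}(x)\in\Omega^n$.
Choose $k\ge1$ with $\alpha^k(\Omega^2)\subset\Omega$, so that
$\alpha^{jk}(\Omega^{2^j})\subset\Omega$ for all $j$. For $j$ large, $m=jk$ is
less than $2^j$, whence $\alpha^m(\Omega^{m+1})\subset\Omega$. The identity
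$x_{m+n}=x_m\alpha^m(x_n)$ now gives $x_n\in\Omega^{m+1}$ for all $n$, by
induction.

(3) If $\pi(g)>0$, then $g$ is compacting by (2). By (1) and \eqref{haar}, there
is $c>0$ such that each $g$ multiplies the Haar measure of $N$ by
$e^{-c\pi(g)}$; so the converse follows from \eqref{haar}.
\end{proof}

\begin{lem}\label{limit}
Let $\alpha$ be a compacting automorphism of $N$. There is a largest invariant
compact subset $K\subset N$, and it is a subgroup (the \emph{limit group}).
Moreover:
\begin{enumerate}[(1)]
\item each compact set is sent by $\alpha^n$ into any given neighborhood of $K$,
for all large $n$;
\item $N=AK$ for every invariant closed cocompact subgroup $A$.
\end{enumerate}
\end{lem}
\begin{proof}
The decreasing intersection $K=\bigcap_{n\ge0}\alpha^n(\Omega)$ is compact and
invariant, and contains every invariant compact set, in particular $\{1\}$ and
$KK^{-1}$. By compactness any neighborhood of $K$ contains some
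$\alpha^n(\Omega)$, which gives (1). For (2), write $N=AC$ with $C$ compact.
Applying powers of $\alpha$ yields $N=A\alpha^n(\Omega)$ for all $n$. Thus for
$x\in N$ the nested compact sets $Ax\cap\alpha^n(\Omega)$ are nonempty, and $Ax$
meets $K$.
\end{proof}

Given a compacting element $\xi$ of a focal group $G$, with limit group
$K\subset N$, put
\[Y=N/K.\]
The kernel of the action of $N$ on $Y$ is the largest compact subgroup of $N$
normalized by $N\langle\xi\rangle$. As $N\langle\xi\rangle$ is normal in $G$, so
is this kernel. As compact subgroups of $G$ lie in $N$, it is the largest
compact normal subgroup $\W(G)$. Clearly $G/\W(G)$ is focal, of the same type as
$G$.

\begin{lem}\label{same}
Let $f:H\to G$ be a copci homomorphism between focal groups and let $\xi\in H$
be compacting. Then $f(\xi)$ is compacting, and $f$ induces a homeomorphism
$Y_H\to Y_G$ between the spaces attached to $\xi$ and $f(\xi)$. Consequently
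$f^{-1}(\W(G))=\W(H)$.
\end{lem}
\begin{proof}
We have $\pi_G\circ f=c\pi_H$, with $c\neq0$ by cocompactness. Hence
$f^{-1}(N_G)=N_H$. By properness, an element with compacting image is
compacting; so $c>0$ and $f(\xi)$ is compacting.

Write $G=f(H)C$ with $C$ compact. If $f(h)\in N_GC^{-1}$, then $\pi_H(h)$ lies
in a fixed bounded set. It follows that the closed subgroup $f(N_H)$ is
cocompact in $N_G$, and $N_G=f(N_H)K_G$ by Lemma \ref{limit}. Since $f(K_H)$ and
$f^{-1}(K_G)$ are compact and invariant, $f^{-1}(K_G)=K_H$. So $Y_H\to Y_G$ is a
continuous proper bijection. The last assertion follows by comparing the kernels
of the two actions.
\end{proof}

\section{A splitting of focal groups and three invariants}\label{s_split}

We use the following classical results.
\begin{enumerate}[(A)]
\item A connected LC-group has a largest compact normal subgroup, and the
quotient is a Lie group \cite[\S4.6]{MZ}.
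\item If a simply connected nilpotent Lie group $U$ is a closed normal cocompact
subgroup of an LC-group $V$, then $V=U\rtimes C$ with $C$ compact, and every
compact subgroup of $V$ is conjugate into $C$ by an element of $U$. (For
$U=\R^d$ this is Iwasawa's splitting theorem \cite{Iw}, \cite[VII, \S3]{Bou};
the general case follows by induction, dividing by the center of $U$.)
\item A Lie group with finitely many components, such as a real algebraic group,
has a compact subgroup containing a conjugate of every compact subgroup
\cite[XV.3]{Ho}.
\item Every automorphism $a$ of a finite-dimensional real Lie algebra is
uniquely of the form $a=\kappa e^X$, where $X$ is a derivation with real
eigenvalues, and $\kappa$ is an automorphism commuting with $X$ and generating a
bounded group. (This is the real Jordan decomposition \cite[IX.7]{He}, with the
hyperbolic and unipotent factors grouped together.) We write $X=\lg a$.
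\end{enumerate}

\subsection{The splitting}
Until Definition \ref{inv}, $G=N\rtimes\Lambda$ is focal and $\W(G)=1$. By (A),
$N^\circ$ is a Lie group. For a compacting element $\xi$, let $\uu$ be the set
of $X$ in its Lie algebra such that $\Ad(\xi)^nX\to0$ as $n\to+\infty$. This is
a subalgebra, which is nilpotent because it has a contracting automorphism. By
Lemma \ref{elts}(2) it does not depend on $\xi$, and it is therefore
$G$-invariant. Let $U$ be the corresponding connected normal subgroup of $G$.

\begin{lem}\label{U}
The group $U$ is closed, simply connected and cocompact in $N^\circ$. For any
choice of $\xi$, it acts freely on $Y$, and its orbits are the connected
components of $Y$.
\end{lem}
\begin{proof}
The connected nilpotent Lie group $\overline U$ has a unique maximal compact
subgroup. The latter is normal in $G$, hence trivial. So the exponential map of
$\overline U$ is a diffeomorphism, and $U=\exp\uu$ is closed and simply
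connected, with no nontrivial compact subgroup. In particular it acts freely on
$N/K$.

On the Lie algebra of $N^\circ/U$, all eigenvalues of $\xi$ have modulus
$\ge1$. By \eqref{haar}, $N^\circ/U$ is compact. Lemma \ref{limit}, applied to
$N^\circ$, gives $N^\circ\subset UK$. Hence $N/UK$ is totally disconnected,
while the fibres of $N/K\to N/UK$ are the $U$-orbits, which are connected.
\end{proof}

\begin{prop}\label{split}
There is a topological semidirect decomposition $G=U\rtimes P$, with an element
$\eta\in P$ and a compact open subgroup $C$ of $P_0=P\cap N$ such that
\[\pi(\eta)=1,\qquad \eta C\eta^{-1}\subset C,\qquad
P_0=\bigcup_{n\ge0}\eta^{-n}C\eta^n.\]
If $G$ is not of connected type, then $\Lambda=\Z$.
\end{prop}
\begin{proof}
Let $\xi\in\Lambda$ satisfy $\pi(\xi)=1$, let $\alpha$ be conjugation by $\xi$,
and let $K$ be its limit group. In connected type, $U$ is cocompact in $N$, so
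$N=U\rtimes K$ by Lemma \ref{limit}. Being abelian, $\Lambda$ normalizes $K$,
and we take $P=K\rtimes\Lambda$, $C=K$, $\eta=\xi$.

Otherwise $\Lambda$ acts nontrivially on the totally disconnected group
$N/N^\circ$, so $\Lambda=\Z$. Choose a compact open subgroup of $N/N^\circ$
containing the image of $K$, and let $V_0$ be its preimage in $N$. Then $V_0/U$
is compact, so $\alpha^n(V_0)\subset V_0$ for large $n$, by Lemma
\ref{limit}(1). Hence $V=\bigcap_{n\ge0}\alpha^{-n}(V_0)$ is a finite
intersection. It is thus an open subgroup containing $UK$, with $V/U$ compact,
$\alpha(V)\subset V$, and $\bigcup_n\alpha^{-n}(V)=N$.

By (B), $V=U\rtimes C$ and $\alpha(C)\subset uCu^{-1}$ for some $u\in U$. Put
$\eta=u^{-1}\xi$, so that $\eta C\eta^{-1}\subset C$. The groups
$\eta^{-n}C\eta^n$ increase with $n$ and are complements to $U$ in
$\alpha^{-n}(V)$. Their union $P_0$ is a complement to $U$ in $N$, and
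$P=P_0\langle\eta\rangle$ is a complement to $U$ in $G$. The decomposition is
topological because it restricts to $U\rtimes C$ on the open subgroup $V$.
\end{proof}

\subsection{The invariants}
Let $\rho:G\to\Aut(\uu)=\Aut(U)$ be the action by conjugation, and put
$t(g)=-\log|\det\rho(g)|$. If $\uu\ne0$, then $t$ is a positive multiple of
$\pi$. An isomorphism of \emph{pairs} (Lie algebra, derivation) is an
isomorphism of Lie algebras intertwining the derivations.

\begin{prop}\label{lin}
There is a derivation $D$ of $\uu$, with positive real eigenvalues, such that
\[k(p)=e^{t(p)D}\rho(p)\]
defines a continuous homomorphism $k:P\to\Aut(\uu,D)$ with bounded image. If
$\uu\neq0$, then $D$ has trace $1$ and, for every compacting $g\in G$,
\begin{equation}\label{read}
(\uu,D)\simeq\bigl(\uu,\,-t(g)^{-1}\lg\rho(g)\bigr).
\end{equation}
\end{prop}
\begin{proof}
We may assume $\uu\ne0$. The compact Lie groups
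$\rho(\eta C\eta^{-1})\subset\rho(C)$ are isomorphic, hence equal. So
$\rho(P_0)=\rho(C)$ is compact. Put $a=\rho(\eta)$, $X=\lg a$ and
$D=-X/t(\eta)$. Then $D$ has positive eigenvalues and trace $1$.

For $p\in P$ and $n\in\Z$, the element $a^n\rho(p)a^{-n}$ lies in the compact
set $\rho(P_0)\rho(p)$. Hence $(e^{n\ad X}\rho(p))_{n\in\Z}$ is bounded in
$\mathrm{End}(\uu)$. As $\ad X$ has real eigenvalues, the only vectors with
bounded orbit are those in its kernel. So $D$ commutes with $\rho(P)$, and $k$
is a homomorphism into $\Aut(\uu,D)$. It is bounded on $P_0$ and on
$\langle\eta\rangle$, hence on $P$, since $P_0\langle\eta\rangle$ is cocompact.

By uniqueness in (D), $\lg\rho(p)=-t(p)D$ for all $p\in P$. It remains to see
that a compacting element $g=up$, with $u\in U$ and $p\in P$, is conjugate to
$p$. Let $\beta$ be conjugation by $p$. Since $\beta^n(u)\to1$ exponentially
fast, the product $x=u\beta(u)\beta^2(u)\cdots$ converges for a left-invariant
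Riemannian metric on $U$. Then $x=u\beta(x)$, that is, $g=xpx^{-1}$.
\end{proof}

\begin{defn}\label{inv}
The \emph{invariants} of a focal group $G$ are $q_G$, $\varpi_G$, and the
isomorphism class of the pair $(\uu,D)$ of $G/\W(G)$. By \eqref{read}, the
latter involves no choice.
\end{defn}

Let us express the data of the introduction in these terms. Dividing $G$ by
$\W(G)$ leaves $G/G^\sharp$ unchanged, and divides $G/G^\circ$ by a compact
normal subgroup, which does not affect its modular function. So we still assume
$\W(G)=1$.

Let $\sigma(g)$ be the number by which conjugation by $g$ divides the Haar
measure of $N/U\simeq P_0$, or equivalently that of $N/N^\circ$. In connected
type $\sigma=1$ and $s_G=1$. Otherwise $N/N^\circ$ is open in $G/G^\circ$ and
$P_0$ is noncompact, so that
\[s_G=\sigma(\eta)=[C:\eta C\eta^{-1}]\ge2,\qquad \sigma(g)=s_G^{\pi(g)}.\]

\begin{lem}\label{sharp}
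If $\uu\neq0$, then $G^\sharp=P\cap\Ker\rho$. The group $G/G^\sharp$ is focal of
connected type, with the same pair $(\uu,D)$ as $G$, and conjugation by $g\in G$
divides its Haar measure by $e^{t(g)}$.
\end{lem}
\begin{proof}
The closed subgroup $E=P\cap\Ker\rho$ is normal in $G$. It lies in $P_0$, hence
is elliptic. We have $G/E=U\rtimes(P/E)$, and $P_0/E$ is compact since
$\rho(P_0)=\rho(C)$. So $G/E$ is focal of connected type, and $P/E$ is
unimodular, which gives the assertion on Haar measure for $G/E$.

Let $L$ be a normal subgroup of $G/E$ each of whose elements lies in a compact
subgroup. Then $L\cap U=1$, so $L$ centralizes $U$. If $up\in L$, then
$p\in P_0/E$, and $\rho(p)=\rho(u)^{-1}$ is unipotent and lies in a compact
group. Hence $p=1$, and then $u=1$. Thus $L=1$, which shows that $E=G^\sharp$
and $\W(G/E)=1$. Finally, the simply connected nilpotent group given by Lemma
\ref{U} for $G/E$ contains $U$ cocompactly, so equals $U$. By \eqref{read} the
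pairs agree.
\end{proof}

Consequently, in all three types and for every compacting $\xi$,
\begin{equation}\label{num}
\sigma(\xi)\text{ is a positive integral power of }q_G,\qquad
\varpi_G=\frac{\log\sigma(\xi)}{t(\xi)}\in[0,\infty].
\end{equation}

\begin{example}\label{std}
Let $(\uu,D)$, $q$, $\varpi$ be the invariants of a focal group. Put
$\tau=(\log q)/\varpi$ in mixed type and $\tau=1$ otherwise. Let $R$ be the
additive group of Laurent series $(\Z/q\Z)(\!(T)\!)$, which is trivial if $q=1$.
The \emph{standard group} is $(U\times R)\rtimes\langle\xi\rangle$, where $\xi$
acts by $e^{-\tau D}$ on $U$ and by multiplication by $T$ on $R$. It is focal
with trivial limit group, and by \eqref{read} and \eqref{num} it has the given
invariants.
\end{example}

\section{Commability within focal groups}\label{s_class}

We prove Theorem \ref{main} in the following form, where the types need not be
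distinguished.

\begin{thm}\label{unif}
For focal groups $G_1,G_2$, the following are equivalent:
\begin{enumerate}[(i)]
\item they are commable within focal groups;
\item they have the same invariants;
\item they have open focal subgroups of finite index admitting copci
homomorphisms into the same focal group.
\end{enumerate}
\end{thm}

\begin{prop}\label{nec}
If $H\to G$ is a copci homomorphism between focal groups, then $H$ and $G$ have
the same invariants.
\end{prop}
\begin{proof}
By Lemma \ref{same}, we may assume that $\W(H)=\W(G)=1$ and that $H$ is a closed
subgroup of $G$. Fix a compacting $\xi\in H$; the same lemma identifies $Y_H$
and $Y_G$ with one space $Y$. By definition $U_H\subset U_G$. By Lemma \ref{U},
both groups act simply transitively on the component of the base point, so they
are equal, say to $U$. Thus $\rho(\xi)$ and $t(\xi)$ are the same for $H$ and
$G$.

Both $N_G/U$ and its subgroup $N_H/U$ act transitively, with compact
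stabilizers, on the space $U\backslash Y$. Each therefore preserves a Radon
measure, unique up to a scalar, namely the image of its Haar measure. So these
two measures are proportional, and $\sigma_H(\xi)=\sigma_G(\xi)$. We conclude by
\eqref{read} and \eqref{num}.
\end{proof}

We now attach model groups to the invariants $(\uu,D)$, $q$, $\varpi$ of a focal
group. Fix a compact subgroup $M$ of the real algebraic group $\Aut(\uu,D)$ as
in (C). For $s\ge2$, let $\FT_s$ be the group of automorphisms of the
$(s+1)$-regular tree that fix a given end. Each vertex has one parent, in the
direction of this end, and $s$ children; let $h:\FT_s\to\Z$ record the number of
generations by which vertices are moved down. Put
\[(Q_s,\theta)=\begin{cases}
(\R,\ \mathrm{id})&\text{if }s=q=1,\\
(\FT_s,\ \varpi^{-1}\log(s)\,h)&\text{if $s\ge2$ is a power of $q$,}
\end{cases}\]
with $\infty^{-1}=0$, and define
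\[\Gamma_s=U\rtimes(M\times Q_s),\qquad
\text{$(m,b)$ acting on $U$ by }me^{-\theta(b)D}.\]
This group is focal. For $s=1$ this is clear. For $s\ge2$, an element
$b\in\FT_s$ with $h(b)=1$ contracts $U$, centralizes $M$, and compacts $\Ker h$,
because a compact subset of $\Ker h$ fixes all sufficiently remote ancestors of
a vertex on the axis of $b$.

\begin{prop}\label{suff}
Every focal group $G$ with the given invariants admits a copci homomorphism into
$\Gamma_{s_G}$.
\end{prop}
\begin{proof}
Assume $\W(G)=1$, write $G=U\rtimes P$ as in Proposition \ref{split}, and put
$s=s_G$. Changing the identification of $\uu$ by an element of $\Aut(\uu,D)$, we
may assume $k(P)\subset M$. It suffices to find a copci homomorphism
$j:P\to Q_s$ with $\theta\circ j=t$. Indeed, $\rho(p)=k(p)e^{-t(p)D}$, so
\[up\longmapsto(u,k(p),j(p))\]
is then a homomorphism $G\to\Gamma_s$, and it is copci because $M$ is compact.

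If $s=1$, take $j=t$. If $s\ge2$, declare $p\eta^{-1}C$ to be the parent of
$pC\in P/C$. This is well defined since $\eta C\eta^{-1}\subset C$, and passing
to the parent lowers $\pi$ by $1$. Each vertex has $[C:\eta C\eta^{-1}]=s$
children, and any two vertices have a common ancestor since
$P_0=\bigcup\eta^{-n}C\eta^n$. We obtain an $(s+1)$-regular tree, on which $P$
acts vertex-transitively with compact open stabilizers, fixing the end given by
the ancestors. This action is a copci homomorphism $j:P\to\FT_s$ with
$h\circ j=\pi$, and $\theta\circ j=t$ by \eqref{num}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Clearly (iii) implies (i), which implies (ii) by Proposition \ref{nec}. Assume
(ii). If $q=1$, both groups map to $\Gamma_1$ by Proposition \ref{suff}.
Otherwise choose $n_1,n_2\ge1$ with $s_{G_1}^{n_1}=s_{G_2}^{n_2}$, and call this
integer $s$. The subgroups $N_i\rtimes n_i\Z$ have the same invariants as $G_i$,
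and both map to $\Gamma_s$ by Proposition \ref{suff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The type is determined by $\varpi$, whence the first assertion.

(\ref{m1}) Put $\hat G=\Gamma_1$. By Propositions \ref{nec} and \ref{suff},
every group in the class of $G$ has a copci homomorphism into $\hat G$; the
converse is trivial. The group $\W(\hat G)$ lies in the limit group $M$. It
meets $U$ trivially, so centralizes $U$, and is therefore trivial. Thus $\hat G$
is focal-universal. If $L$ is another focal-universal group in the class, there
are injective copci homomorphisms $\hat G\to L\to\hat G$. An injective
continuous endomorphism of a Lie group with finitely many components is onto.
Hence $L\to\hat G$ is a proper continuous bijection, so an isomorphism.

(\ref{m2}) Here $\uu=0$ and $\varpi=\infty$, so Theorem \ref{unif} leaves only
$q$.

(\ref{m3}) By Lemma \ref{sharp}, the pair of $G$ is that of $G/G^\sharp$. It
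determines $\widehat{G/G^\sharp}$ by construction, and is determined by it by
Proposition \ref{nec}. Now apply Theorem \ref{unif}.
\end{proof}

\begin{remark}
Theorem \ref{unif} gives a chain
$G_1\leftarrow\cdot\to\cdot\leftarrow\cdot\to G_2$. When $q\ge2$, one also gets
the opposite shape found in \cite{Cor}. Write $s_{G_i}=q^{m_i}$ and let $L$ be
the subgroup $(U\times R)\rtimes\langle\xi^{m_1m_2}\rangle$ of the standard
group. Proposition \ref{suff}, applied to $G_i$ and to
$(U\times R)\rtimes\langle\xi^{m_i}\rangle$, yields
$G_1\to\Gamma_{s_{G_1}}\leftarrow L\to\Gamma_{s_{G_2}}\leftarrow G_2$.
\end{remark}

\section{The boundary and commability through general type groups}\label{s_ext}

From now on we use that the focal groups are exactly the amenable non-elementary
hyperbolic LC-groups \cite[Theorem A]{CCMT}, along with basic hyperbolic
geometry \cite{GH}. Copci homomorphisms preserve compact generation in both
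directions and are quasi-isometries, and amenability passes from their target to
their source. In particular, any LC-group with a copci homomorphism into a focal
group is focal, so Theorem \ref{main}(\ref{m1}) holds for an arbitrary LC-group
$H$.

\subsection{The boundary}
By Theorem \ref{unif}, every focal group is quasi-isometric to a standard group.
Let $G=N\rtimes\langle\xi\rangle$ be standard, with $N=U\times R$, and let
$\alpha$ be conjugation by $\xi$. Let $B\subset U$ be the exponential of the
closed unit ball of a norm on $\uu$ that $\alpha$ does not increase, let
$O\subset R$ be the subgroup of power series, and put $\Omega=B\times O$. Let
$d$ be the word metric for the symmetric compact generating set
$\Omega\cup\{\xi^{\pm1}\}$. For $y,z\in N$, put
\[\ell_y=\{y\xi^n:n\in\Z\},\qquad
v(y,z)=\sup\{n\in\Z:y^{-1}z\in\alpha^n(\Omega)\}.\]
Since $\pi$ is $1$-Lipschitz, the $\ell_y$ are geodesic lines. They cover $G$.
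The number $v(y,z)$ is finite for $y\ne z$, and is the time at which $\ell_y$
and $\ell_z$ part, in the following sense: there is a function $c(r)$ such that
\begin{align}
n\le v(y,z)&\ \Longrightarrow\ d(y\xi^n,z\xi^n)\le1,\label{near}\\
d(y\xi^n,\ell_z)\le r&\ \Longrightarrow\ n\le v(y,z)+c(r).\label{far}
\end{align}
Indeed, $d(y\xi^n,z\xi^n)$ is the word length of $\alpha^{-n}(y^{-1}z)$, which
gives \eqref{near}. If $d(y\xi^n,z\xi^m)\le r$, then $|m-n|\le r$, so this
length is at most $2r$. The elements of $N$ of length at most $2r$ form a
compact set, contained in some $\alpha^{-c(r)}(\Omega)$; this gives \eqref{far}.

By \eqref{near}, all lines $\ell_y$ have the same end $\omega\in\partial G$ as
$n\to-\infty$. Denote by $y^+$ the other end of $\ell_y$.

\begin{lem}\label{bd}
The map $y\mapsto y^+$ identifies the one-point compactification of $N$ with
$\partial G$, the added point going to $\omega$.
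\end{lem}
\begin{proof}
The map is injective by \eqref{far}. If $y_i\to y$, then $v(y,y_i)\to+\infty$,
so $y_i^+\to y^+$ by \eqref{near}. If $y_i\to\infty$, then $v(1,y_i)\to-\infty$,
so $d(1,\ell_{y_i})\to\infty$ by \eqref{far}, and $y_i^+\to\omega$. Thus the
compactification embeds as a closed subset $Z\subset\partial G$. Every point of
$G$ is on a geodesic with both ends in $Z$, hence, by thinness of triangles,
uniformly close to a ray from $1$ to a point of $Z$. So $Z$ is dense, and
$Z=\partial G$.
\end{proof}

The boundary is therefore a sphere of positive dimension in connected type, and
a Cantor set in totally disconnected type. In mixed type it is a union of
spheres of positive dimension meeting at $\omega$; it is connected, and $\omega$
is its only cut point. In particular, as in \cite{Cor}, \emph{the type is a
quasi-isometry invariant}.

\subsection{Arbitrary chains}
Two more known results are needed, for Corollary \ref{unres} only.
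\begin{itemize}
\item A non-amenable hyperbolic LC-group with a closed cocompact amenable
subgroup acts continuously, properly and cocompactly by isometries on a locally
finite tree or on a rank one symmetric space of noncompact type
\cite[Theorem D]{CCMT}.
\item Quasi-isometric rank one symmetric spaces of noncompact type are
homothetic \cite{Mo,Pa}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{unres}]
By Proposition \ref{suff}, a focal group of totally disconnected type has a
copci homomorphism into the automorphism group of an $(s+1)$-regular tree, with
$s\ge2$. This tree covers the graph with two vertices joined by $s+1$ edges, so
its automorphism group has a cocompact lattice that is free of rank $s$. The
latter has finite index in a free group of rank $2$. So all these groups are
commable.

Now let $G=G_0,\dots,G_n=H$ be a chain joining two focal groups. They have the
same type, which we assume is not totally disconnected. If all $G_i$ are
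amenable, they are focal. Otherwise let $G_i$ be the first non-amenable one. The
arrow must be $G_{i-1}\to G_i$, and $\partial G_i$ is connected, so we get a
copci homomorphism $G_{i-1}\to\Isom(X)$ with $X$ symmetric of rank one. Being
focal, $G_{i-1}$ fixes a point of $\partial X$. The stabilizers in $\Isom(X)$ of
boundary points are conjugate, and are focal since they are amenable and
cocompact. So $G$ is commable within focal groups to each of them. Starting from
the other end, we get the same conclusion for $H$, with a space $X'$. Since $X$
and $X'$ are quasi-isometric, they are homothetic, and $G$ and $H$ are commable
within focal groups.
\end{proof}

\section{QI-invariance of $\varpi$}\label{s_qi}

We prove Theorem \ref{qi}. We have seen that $G$ and $G'$ have the same type. In
connected type $\varpi=0$ and $G^\sharp$ is compact; in totally disconnected
type $\varpi=\infty$ and $G/G^\sharp\simeq\Z$. So assume that the type is mixed.
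By Theorem \ref{unif} and Lemma \ref{sharp}, we may assume that $G$ and $G'$ are
standard. We keep the notation of Section \ref{s_ext}, with primes for $G'$.
Recall that $\alpha$ multiplies the Haar measure of $U$ by $e^{-\tau}$, and that
$q=e^{\varpi\tau}$.

Let $f:G\to G'$ be a quasi-isometry. Its boundary map sends the cut point
$\omega$ to $\omega'$, and so restricts to a homeomorphism $F:N\to N'$. By
stability of quasi-geodesics, $f(\ell_y)$ is at Hausdorff distance $O(1)$ from
$\ell'_{F(y)}$, where $O(1)$ denotes a bound depending only on $f$, $G$ and
$G'$. As $F$ preserves connected components, it has the form
\[F(x,a)=(F_a(x),\varphi(a))\qquad(x\in U,\ a\in R),\]
where $\varphi:R\to R'$ is a homeomorphism.

The subgroup $U\langle\xi\rangle\simeq G/G^\sharp$ is a retract of $G$, hence is
undistorted. It is the union of the lines $\ell_y$ with $y\in U$, so its image
is at finite Hausdorff distance from a left coset of $U'\langle\xi'\rangle$.
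Hence $G/G^\sharp$ and $G'/G'^\sharp$ are quasi-isometric.

To compare $\varpi$ and $\varpi'$, we need only the following weak form of the
usual quasisymmetry of boundary maps.

\begin{lem}\label{qs}
There is an integer $c\ge0$ such that, for distinct $y,z,w\in N$,
\[v(y,w)\le v(y,z)\ \Longrightarrow\ v'(Fy,Fw)\le v'(Fy,Fz)+c.\]
\end{lem}
\begin{proof}
Let $p'$ be the point of $\ell'_{Fy}$ at time $v'(Fy,Fw)$, and choose $p=y\xi^n$
with $f(p)$ within $O(1)$ of $p'$. By \eqref{near}, $p'$ is within $1$ of
$\ell'_{Fw}$, so $p$ is within $O(1)$ of $\ell_w$. By \eqref{far},
$n\le v(y,w)+O(1)\le v(y,z)+O(1)$. By \eqref{near}, $p$ is within $O(1)$ of
$\ell_z$, so $p'$ is within $O(1)$ of $\ell'_{Fz}$. Apply \eqref{far} in $G'$.
\end{proof}

Denote by $\val$ the order of vanishing of a Laurent series.

\begin{lem}\label{pack}
There is a constant $c_1$ such that, for distinct $a,b\in O$,
\[\tau'\val(\varphi(a)-\varphi(b))\ge\tau\val(a-b)-c_1.\]
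\end{lem}
\begin{proof}
Fix a compact neighborhood $A$ of $1$ in $U'$ with
$AA^{-1}\subset\alpha'^{\,c+1}(B')$. Put $n=\val(a-b)$ and
$n'=\val(\varphi(a)-\varphi(b))$. Let $\Sigma\subset B$ be maximal subject to
$x_1^{-1}x_2\notin\alpha^n(B)$ for distinct $x_1,x_2\in\Sigma$. The sets
$x\alpha^n(B)$, for $x\in\Sigma$, cover $B$, so
\[|\Sigma|\ge e^{n\tau}.\]
For distinct $x_1,x_2\in\Sigma$, put $y=(x_1,a)$, $z=(x_1,b)$ and $w=(x_2,a)$.
Then $v(y,w)<n=v(y,z)$, so Lemma \ref{qs} gives
\[v'(Fy,Fw)\le v'(Fy,Fz)+c\le n'+c.\]
As $Fy$ and $Fw$ have the same second coordinate, this says that
$F_a(x_1)^{-1}F_a(x_2)\notin\alpha'^{\,n'+c+1}(B')$. Hence the sets
$F_a(x)\,\alpha'^{\,n'}(A)$, for $x\in\Sigma$, are pairwise disjoint. They lie
in a compact subset of $U'$ independent of $a$ and $b$: indeed $F(\Omega)$ is
compact, and $n'$ is bounded below because $\varphi(O)$ is compact. Taking Haar
measures, we find that $|\Sigma|e^{-n'\tau'}$ is bounded above independently of
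$a,b$. So is $e^{n\tau-n'\tau'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qi}, conclusion]
Let $\mu'$ be the Haar measure of $R'$ for which
$\mu'(T^mO')=q'^{-m}=e^{-\varpi'\tau'm}$. For $n\ge0$, the group $O$ is the
union of $q^n=e^{\varpi\tau n}$ cosets of $T^nO$. By Lemma \ref{pack}, $\varphi$
maps each of them into a coset of $T^mO'$, for some $m$ with
$\tau'm\ge\tau n-c_1$. Since $\varphi(O)$ is open and nonempty,
\[0<\mu'(\varphi(O))\le e^{\varpi'c_1}\,e^{(\varpi-\varpi')\tau n}
\qquad\text{for all }n\ge0.\]
Hence $\varpi\ge\varpi'$, and by symmetry $\varpi=\varpi'$.
\end{proof}

\end{document}
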